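# A short proof of Albion's factorisation of the Hamel–King determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albion showed that the Verschiebung operator $\varphi_t$ sends the Hamel–King symmetric function $\mathcal X_\lambda(z;q)$ either to zero or to an explicitly signed product indexed by the $t$-quotient of $\lambda$. We prove this, for all integers $z$ at once and with the explicit sign, by permuting the rows and columns of the defining matrix. The new step is to label the columns by the beads of the minimal $z$-asymmetric partition before sorting them. We also correct a sign normalisation that affects the original statement when $z\le -2$.

## 1. Introduction

Let $h_k$ be the complete homogeneous symmetric functions, with $h_0=1$ and $h_k=0$ for $k<0$. For $t\ge2$, let $\varphi_t$ be the ring homomorphism with $\varphi_th_k=h_{k/t}$ if $t\mid k$, and $\varphi_th_k=0$ otherwise. It fixes the indeterminate $q$. For a partition $\lambda$ and $z\in\mathbb Z$, Hamel and King [HK], extending work of Bressoud and Wei, defined

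$$
\mathcal X_\lambda(z;q)=\det_{1\le i,j\le n}\big(h_{\lambda_i-i+j}+[j>-z]\,q\,h_{\lambda_i-i-j+1-z}\big). \tag{1}
$$

Here $n\ge \ell(\lambda)$ is arbitrary, and $[P]$ is $1$ if $P$ holds and $0$ otherwise. This family contains the Schur functions and the universal symplectic and orthogonal characters.

**Previous results.** The factorisation of $\varphi_ts_\lambda$ is due to Littlewood and Richardson; see [Li, §7.3]. Farahat [F] and Macdonald [M, pp. 91–92] extended it to skew shapes by sorting the Jacobi–Trudi matrix by residues modulo $t$. Lecouvey [Le] and Ayyer and Kumari [AK] treated the symplectic and orthogonal characters. Albion [A1] gave determinantal proofs for the three universal characters. There each sign is a permutation sign times a correction involving the size of the matrix.

The general theorem is Albion's [A3, Theorem 4.3]; an earlier version was announced in [A2]. The proof in [A3] is the only proof of the full theorem that I know of. It uses:

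1. the Hamel–King expansion of (1) in skew Schur functions;
2. the Farahat–Macdonald theorem;
3. a description, by induction on $z$, of the cores and quotients of all $z$-asymmetric partitions;
4. a formula of Brunat and Nath for the Frobenius rank;
5. a skew Schur expansion of the factors;
6. an inductive case analysis showing that the sign of each term factorises.

Albion remarks [A3, §4.2] that a purely determinantal proof is possible, but that the sign would then not be so easily expressed.

**What is new.** We give a determinantal proof that produces the combinatorial sign directly and uses none of items 1–6. Sorting by residues is the old idea of [F, M, A1]. What we add is a relabelling of the columns, after which the sign is one inversion count times the usual ribbon sign. The sign computation has no cases according to the parity of $t$, the residue of $z$, or the sign of $z$.

Section 2 states the theorem, and Section 3 is the whole proof. Section 4 is not needed for the proof. It compares normalisations with [A3], shows that the vanishing criterion is exact, and recovers item 3, which is the other main result of [A3].

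## 2. Statement

### Beads

The *beads* of $\lambda$ are the elements of $B(\lambda)=\{\lambda_i-i:i\ge1\}$. All other integers are *gaps*. For $0\le r<t$, the integer $tm+r$ lies on *runner* $r$ at *level* $m$. The levels of the beads on runner $r$ can be written uniquely as

$$\{\lambda^{(r)}_i-i+c_r: i\ge1\},$$

with $\lambda^{(r)}$ a partition and $c_r\in\mathbb Z$. This defines the *$t$-quotient* $(\lambda^{(0)},\dots,\lambda^{(t-1)})$ and the *charges* $\mathbf c=(c_0,\dots,c_{t-1})$. The charge $c_r$ is the number of nonnegative beads minus the number of negative gaps on runner $r$. The *$t$-core* of $\lambda$ is the partition with the same charges and empty quotient.

We use two textbook facts [M, §I.1; JK, §2.7].

* **(F1)** The gaps of $\lambda$ are the numbers $i-1-\lambda'_i$. So if $\lambda=(v\mid u)$ in Frobenius notation, its nonnegative beads are the $v_i$ and its negative gaps are the $-1-u_i$.
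* **(F2)** Removing a $t$-ribbon amounts to moving a bead $x$ to a gap $x-t$. The height of the ribbon is the number of beads strictly between these two positions.

By (F1), the Frobenius rank of the $t$-core is

$$d=\sum_r\max(c_r,0).$$

We call $\lambda/\mu$ *$t$-tileable* if $\mu$ can be reached from $\lambda$ by removing $t$-ribbons. In that case $\operatorname{sgn}_t(\lambda/\mu)$ is $-1$ raised to the sum of their heights. By (F2), $\lambda/\mu$ is $t$-tileable if and only if $\lambda$ and $\mu$ have the same charges and $\mu^{(r)}\subseteq\lambda^{(r)}$ for all $r$.

A partition is *$z$-asymmetric* if it has the form $(u_1+z,\dots,u_k+z\mid u_1,\dots,u_k)$.

### Paired runners

For $0\le r<t$, define $a_r$ and $\bar r$ by

$$z-1-r=t(a_r-1)+\bar r,\qquad 0\le\bar r<t. \tag{2}$$

Then $r\mapsto\bar r$ is an involution and $a_{\bar r}=a_r$. Explicitly, if $z=pt+b$ with $0\le b<t$, then

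$$
(\bar r,a_r)=\begin{cases}(b-1-r,\ p+1)&\text{if } r<b,\\ (t+b-1-r,\ p)&\text{if } r\ge b.\end{cases}
$$

Call $\mathbf c$ *admissible* if $c_r+c_{\bar r}=0$ for all $r$. This is the condition $\mathbf c\in\mathcal C_{b;t}$ of [A3].

### The factors

Let $\alpha,\beta$ be partitions, let $a\in\mathbb Z$ and $c\ge0$, and put $e=\max(0,-a)$. For large $N$, form the $2N\times2N$ matrix

$$
D=\begin{pmatrix}
h_{\alpha_i-i+c+j} & [j>-a]\,q\,h_{\alpha_i-i+c-j+1-a}\\[2pt]
[j>-a]\,q\,h_{\beta_i-i-c-j+1-a} & h_{\beta_i-i-c+j}
\end{pmatrix}. \tag{3}
$$

The upper rows have $1\le i\le N+c$, and the lower rows have $1\le i\le N-c$. The left and right columns each have $1\le j\le N$. Define

$$
\mathrm{rs}_{\alpha,\beta}(a;c;q)=(-1)^{c(N+e)+\binom c2}\,q^{-c}\det D,
\qquad
\mathrm{rs}_{\beta,\alpha}(a;-c;q)=\mathrm{rs}_{\alpha,\beta}(a;c;q). \tag{4}
$$

This is a polynomial in $q$, since each term of $\det D$ uses at least $c$ upper right entries. It is independent of $N$, since increasing $N$ by one adds two unit rows and multiplies $\det D$ by $(-1)^c$. For $c=0$ the second equation holds because we may swap both the row blocks and the column blocks.

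The function $\mathrm{rs}$ is Albion's variant of Koike's rational universal character [K]. Its normalising sign is discussed in Section 4.

**Theorem (Albion).** *Let $t\ge2$ and $z\in\mathbb Z$. Let $\lambda$ have charges $\mathbf c$, and let $d$ be the Frobenius rank of its $t$-core. If $\mathbf c$ is not admissible, then $\varphi_t\mathcal X_\lambda(z;q)=0$.*

*If $\mathbf c$ is admissible, there is a unique $z$-asymmetric partition $\mu$ of least size with charges $\mathbf c$. Then $\varphi_t\mathcal X_\lambda(z;q)=0$ unless $\lambda/\mu$ is $t$-tileable, in which case*

$$
\varphi_t\mathcal X_\lambda(z;q)
=(-1)^{(|\mu|-(z+1)d)/2}\operatorname{sgn}_t(\lambda/\mu)\,q^{d}
\prod_{r<\bar r}\mathrm{rs}_{\lambda^{(r)},\lambda^{(\bar r)}}(a_r;c_r;q)
\prod_{r=\bar r}\mathcal X_{\lambda^{(r)}}(a_r;q). \tag{5}
$$

The fixed points $r=\bar r$ are those of $(b-1)/2$ and $(t+b-1)/2$ that are integers. This gives the four cases displayed in [A3]. The vanishing statement there has the condition $\lambda\supseteq\mu$, which tileability implies.

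## 3. The proof

Fix a large $N$, put $n=tN$, and write

$$y^*=z-1-y .$$

### Step 1. The matrix splits into blocks

Index the rows of (1) by the beads $x=\lambda_i-i\ge-n$, and the columns by $y=-1,\dots,-n$. The $(x,y)$ entry is then

$$h_{x-y}+[y^*\ge0]\,q\,h_{x-y^*}.$$

Let $M$ be the image of this matrix under $\varphi_t$, so that $\det M=\varphi_t\mathcal X_\lambda(z;q)$.

The rows on runner $r$ are $x=t(\lambda^{(r)}_i-i+c_r)+r$ for $1\le i\le N+c_r$. The columns on runner $s$ are $y=s-tj$ for $1\le j\le N$. By (2),

$$(s-tj)^*=t(j+a_s-1)+\bar s. \tag{6}$$

So the entry of $M$ in row $(r,i)$ and column $(s,j)$ is

$$
[r=s]\,h_{\lambda^{(r)}_i-i+c_r+j}
+[r=\bar s]\,[j>-a_s]\,q\,h_{\lambda^{(r)}_i-i+c_r-j+1-a_s}. \tag{7}
$$

Hence, up to the order of its rows and columns, $M$ is block diagonal with one block for each orbit $\{r,\bar r\}$. That block is square exactly when $c_r+c_{\bar r}=0$. So $\det M=0$ unless $\mathbf c$ is admissible, which we assume from now on.

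By (7), the block of a fixed runner $r$ is the matrix defining $\mathcal X_{\lambda^{(r)}}(a_r;q)$. Write each two-element orbit as $(r,\bar r)$ with $c_r\ge0$. Its block is the matrix $D$ of (3) with $(\alpha,\beta,a,c)=(\lambda^{(r)},\lambda^{(\bar r)},a_r,c_r)$.

### Step 2. The partition $\mu$

Note that $(-1-u)^*=u+z$. By (F1), the bead sets of $z$-asymmetric partitions are therefore exactly the sets

$$(\mathbb Z_{<0}\setminus S)\cup S^*,\qquad S\text{ a finite subset of }\{y: y<0\le y^*\}.$$

Such a partition has size $\sum_{y\in S}(y^*-y)$. Its $r$th charge is $|S_{\bar r}|-|S_r|$, where $S_r$ is the part of $S$ on runner $r$.

To obtain the charges $\mathbf c$, we need $|S_{\bar r}|\ge\max(c_r,0)$ for all $r$. By admissibility, equality for all $r$ does give the charges $\mathbf c$. The cost $y^*-y$ is positive and strictly increases as $y$ decreases. So the size is uniquely minimised by taking the $\max(c_r,0)$ largest available elements on each runner $\bar r$. By (6), with $e_r=\max(0,-a_r)$, this choice is

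$$S=\{\bar r-tj:\ 0\le r<t,\ \ e_r<j\le e_r+c_r\}. \tag{8}$$

This set defines $\mu$, and $|S|=d$.

### Step 3. Relabel the columns, then sort

Give column $y$ the *label* $y^*$ if $y\in S$, and the label $y$ otherwise. The labels are exactly the $n$ largest beads of $\mu$.

First sort the columns into decreasing order of label. If $y\notin S$, its label is smaller than all labels to its left. If $y\in S$, its label is larger than all $-1-y$ labels to its left. So the number of inversions is

$$\sum_{y\in S}(-1-y)=\sum_{y\in S}\frac{(y^*-y)-(z+1)}2=\frac{|\mu|-(z+1)d}{2}. \tag{9}$$

The rows are now indexed by the beads of $\lambda$ and the columns by the beads of $\mu$, both in decreasing order.

Next, order the runners so that in each pair $(r,\bar r)$ of Step 1, $\bar r$ comes directly after $r$. *Runner order* lists beads runner by runner, decreasingly on each runner. For a partition $\rho$, let $\sigma(\rho)$ be the sign of the permutation taking its $n$ largest beads from decreasing order to runner order. Put both the rows and the column labels in runner order. This multiplies the determinant by $\sigma(\lambda)\sigma(\mu)$.

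A column and its label belong to the same orbit of runners, so the matrix is now block diagonal. The blocks of fixed runners are as in Step 1. Consider a pair $(r,\bar r)$, and write $c=c_r$ and $e=e_r$. By (6) and (8), the right columns $e+1,\dots,e+c$ of $D$ have increasing nonnegative labels on runner $r$, and no other column of $D$ was relabelled. So the block is $D$ with these columns moved, one after another, to the front. This takes

$$\sum_{j=e+1}^{e+c}(N+j-1)=c(N+e)+\binom c2$$

transpositions. By (4), the block has determinant $q^{c_r}\,\mathrm{rs}_{\lambda^{(r)},\lambda^{(\bar r)}}(a_r;c_r;q)$.

The exponents $c_r$ add up to $d$. By (4), the factor $\mathrm{rs}$ is unchanged when $r$ and $\bar r$ are exchanged. We have therefore proved (5) for every $\lambda$ with admissible charges, with $\sigma(\lambda)\sigma(\mu)$ in place of $\operatorname{sgn}_t(\lambda/\mu)$.

Finally, moving a bead $x$ to a gap $x-t$ does not change its place in runner order. In decreasing order, it passes the beads between $x-t$ and $x$. By (F2), removing a ribbon thus multiplies $\sigma$ by $(-1)^{\text{height}}$. Hence $\sigma(\lambda)\sigma(\mu)=\operatorname{sgn}_t(\lambda/\mu)$ whenever $\lambda/\mu$ is $t$-tileable. This proves (5).

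### Step 4. The untileable case

If $c_r\ge0$, then (6) and (8) show that the quotient of $\mu$ consists of rectangles:

$$\mu^{(r)}=\big((a_r+e_r)^{c_r}\big),\qquad \mu^{(\bar r)}=\big(c_r^{\,e_r}\big). \tag{10}$$

Suppose that $\lambda/\mu$ is not $t$-tileable. Then one of these rectangles is not contained in the corresponding component of the quotient of $\lambda$. So some block $D$ with $c>0$ satisfies one of the following.

* **$a>0$ and $\alpha_c<a$.** The $N+1$ upper rows with $i\ge c$ vanish in all right columns, so they are supported on $N$ columns.
* **$e>0$ and $\beta_e<c$.** The first $e$ right columns vanish in all upper rows and in the lower rows with $i\ge e$, so they are supported on $e-1$ rows.

In both cases $\det D=0$, and hence $\det M=0$. This completes the proof. ∎

**Example.** Take $t=3$, $z=2$ and $\lambda=(7,5,5)$. Here $N=1$ suffices. The rows are $6,3,2$, the charges are $(1,-1,0)$, and

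$$M=\begin{pmatrix}0&qh_1&h_3\\0&q&h_2\\h_1+q&0&0\end{pmatrix}.$$

We have $S=\{-2\}$ and $\mu=(4,1)$, and the column labels are $(-1,3,-3)$. One transposition gives the decreasing order $(3,-1,-3)$, as (9) predicts. One more gives the runner order $(3,-3,-1)$. The rows are already in runner order, so $\operatorname{sgn}_3(\lambda/\mu)=-1$. The result is $q(h_1h_2-h_3)(h_1+q)$.

## 4. Complements

### 4.1. The expansion of the factors

The paper [A3] describes $\mathrm{rs}$ both by a determinant and by a sum of skew Schur functions. To compare normalisations, we derive the sum from (4). The method is that of [K, HK, A3].

Fix $a\in\mathbb Z$ and $c\ge0$, and put $e=\max(0,-a)$. Partitions $\nu$ correspond bijectively to pairs $(I,J)$ of finite sets of positive integers with $|J|=|I|+c$, through

$$B(\nu)+c=(\mathbb Z_{<0}\setminus(-I))\cup(J-1).$$

By (F1), this is equivalent to $B(\nu')-c=(\mathbb Z_{<0}\setminus(-J))\cup(I-1)$. The number $k=|I|$ is the Frobenius rank of $\nu$ with its first $c$ rows deleted, and

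$$|\nu|=\sum_{i\in I}i+\sum_{j\in J}(j-1)-\binom c2. \tag{11}$$

Call $\nu$ *allowed* if every element of $I\cup J$ exceeds $-a$. This is automatic when $a\ge0$. For allowed $\nu$, the sequences $\nu^+=\nu+(a^{c+k})$ and $\nu^-=\nu'+(a^k)$ are partitions, and

$$
\begin{aligned}
B(\nu^+)+c&=(\mathbb Z_{<0}\setminus(-I))\cup(J+a-1),\\
B(\nu^-)-c&=(\mathbb Z_{<0}\setminus(-J))\cup(I+a-1).
\end{aligned}\tag{12}
$$

**Proposition.** *With $s_{\alpha/\gamma}=\det(h_{\alpha_i-\gamma_j-i+j})$, we have*

$$\mathrm{rs}_{\alpha,\beta}(a;c;q)=(-1)^{ce}\sum_{\nu\text{ allowed}}(-1)^{|\nu|}q^{2k}\,s_{\alpha/\nu^+}\,s_{\beta/\nu^-}. \tag{13}$$

*Proof.* Write each column of $D$ as its upper part plus its lower part, and expand $\det D$ multilinearly. A term is specified by the set $I$ of left columns contributing their lower part and the set $J$ of right columns contributing their upper part. It vanishes unless $|J|=|I|+c$ and the corresponding $\nu$ is allowed.

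Move the columns in $J$ to the front, in decreasing order. Then move those in $I$ to just behind the other left columns, also in decreasing order. By (11), the number of transpositions is

$$\sum_{j\in J}(N+j-1)+\sum_{i\in I}(N-i)\equiv Nc+\binom c2+|\nu|\pmod 2.$$

By (12), the resulting block diagonal matrix has determinant $q^{c+2k}s_{\alpha/\nu^+}s_{\beta/\nu^-}$. This accounts for all terms of (13) with $I\cup J\subseteq\{1,\dots,N\}$. The other terms vanish, because they have $\ell(\nu^+)>N+c$ or $\ell(\nu^-)>N-c$. ∎

### 4.2. Comparison with the printed statement

The sum in (13), without the factor $(-1)^{ce}$, is the expression for $\mathrm{rs}$ in [A3, Theorem 3.3], where we read the inner shapes as required to be partitions. This is the expression used in Albion's proof. If $z\ge-1$, every two-element orbit has $a_r\ge0$, so $e_r=0$ and (5) is exactly his formula.

For $z\le-2$, his normalisation requires the extra sign $\prod_{r<\bar r}(-1)^{c_re_r}$, which (4) absorbs. This sign cannot be dropped. Take $t=2$, $z=-2$ and $\lambda=\mu=(1,1,1)$. Then $\mathcal X_\lambda=s_{(1,1,1)}+q$, so $\varphi_2\mathcal X_\lambda=q$. The prefactor in (5) is also $q$, which forces $\mathrm{rs}_{\varnothing,(1)}(-1;1;q)=1$. But the sum in (13) has the single nonzero term $\nu=(1)$ and equals $-1$.

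The determinant printed in [A3, §3.2], taken with $N+c$ upper and $N-c$ lower rows, equals $\det D$. In our indexing its lower left bracket reads $[j>-a-c]$. This only adds $q$ times right column $e+1-j$ to some left columns $j\le e$, so the determinant is unchanged. Its printed prefactor $(-1)^{(N+c)c+\binom c2}$ differs by $(-1)^c$ from the one that yields the sum in [A3, Theorem 3.3]. Definition (4) resolves this discrepancy as well.

### 4.3. The vanishing criterion is exact

By (11),

$$|\nu^+|+|\nu^-|=\sum_{i\in I}(2i+a-1)+\sum_{j\in J}(2j+a-1)-c^2 .$$

For allowed $\nu$, every summand is positive. So the unique minimum occurs at $I=\varnothing$ and $J=\{e+1,\dots,e+c\}$, that is, at $\nu=(e^c)$. Grading by $\deg h_m=m$ and $\deg q=0$, we obtain

$$\mathrm{rs}_{\alpha,\beta}(a;c;q)=s_{\alpha/((a+e)^c)}\,s_{\beta/(c^e)}+\text{terms of lower degree}.$$

Similarly, (1) gives $\mathcal X_\alpha(a;q)=s_\alpha+\text{terms of lower degree}$. By (10), when $\lambda/\mu$ is $t$-tileable, the top-degree part of (5) is $\pm q^d\prod_rs_{\lambda^{(r)}/\mu^{(r)}}$, which is nonzero.

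Thus $\varphi_t\mathcal X_\lambda(z;q)\ne0$ if and only if $\mathbf c$ is admissible and $\lambda/\mu$ is $t$-tileable. The same holds when $q$ is specialised to any nonzero complex number.

### 4.4. Quotients of $z$-asymmetric partitions

Let $\rho$ be any $z$-asymmetric partition, given by a set $S$ as in Step 2. Its charges $c_r=|S_{\bar r}|-|S_r|$ are visibly admissible. For $r$ with $c_r\ge0$, put

$$I=\{j:r-tj\in S\},\qquad J=\{j:\bar r-tj\in S\},$$

and let $\nu$ be the partition corresponding to $(I,J)$. By (6), the levels of the beads of $\rho$ on runners $r$ and $\bar r$ are the two right-hand sides of (12), with $a=a_r$ and $c=c_r$. Hence

$$\rho^{(r)}=\nu+(a_r^{\,c_r+k}),\qquad \rho^{(\bar r)}=\nu'+(a_r^{\,k}).$$

For $z\ge0$ this is [A3, Theorem 2.3 and Corollary 2.4].
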